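\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,theorem}
\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\hfill$\square$\bigskip}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\St}{St}\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Inj}{Inj}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\soc}{soc}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\FF}{\mathbb F}
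\newcommand{\OO}{\mathcal O}\newcommand{\VV}{\mathcal V}
\newcommand{\LL}{\mathcal L}\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathscr X}\newcommand{\Kb}{\bar K}\newcommand{\Gh}{\hat G}

\title{Simple Modules of the Double Burnside Algebra in Positive Characteristic\footnote{{\bf MR Subject Classification:} 19A22, 20C20. {\bf Keywords:} double Burnside ring, biset functor, Dress idempotent, relative trace, Steinberg module}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G$ be a finite group whose order may be divisible by $p$. We show that, on the variety generated by $G$, a simple biset functor over $k$ has not only a minimal group but also, in a suitable sense, a maximal one. This gives a new parametrization of the simple modules of the double Burnside algebra $kB(G,G)$, under which only sections of $G$ with $p$-group kernel contribute to their dimensions. When the Sylow $p$-subgroups of $G$ are abelian, we obtain a complete list of the simple $kB(G,G)$-modules and a closed formula for their dimensions, in terms of relative traces and Steinberg modules.
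\end{abstract}

\section{Introduction}

This paper is concerned with the simple modules of the double Burnside algebra $kB(G,G)$ of a finite group $G$ over an algebraically closed field $k$ of characteristic $p>0$, where $p$ is allowed to divide $|G|$. We determine them, together with their dimensions, for every group with abelian Sylow $p$-subgroups. For an arbitrary finite group we obtain a new parametrization and a reduction to $p$-subgroups, but not a closed formula.

\smallskip
Recall that Bouc indexed the simple biset functors $S_{H,V}$ by a group $H$ of minimal order on which the functor is non-zero and a simple $k\Out(H)$-module $V$, cf.~\cite{Bc1}. The simple $kB(G,G)$-modules are the non-zero evaluations $S_{H,V}(G)$. The problem is to decide which evaluations are non-zero and to find their dimensions. In characteristic $0$, Boltje and Danz \cite{BD} realized the double Burnside algebra inside a twisted monoid algebra and deduced a non-vanishing criterion; see also \cite{BO}. In any characteristic, Bouc, Stancu and Th\'evenaz \cite{BST1} expressed the dimension through the rank of a bilinear form involving all sections of $G$ isomorphic to $H$.

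Closed formulas are available in special situations. Webb \cite{W} gave a relative trace formula for the analogous functors defined by bifree bisets. The same type of formula holds for $S_{H,V}(G)$ if every section $T/N\cong H$ of $G$ satisfies $N\le\Phi(T)$, cf.~\cite[Theorem~6.1]{BST2}. Bouc \cite{Bc3} treated, in characteristic $0$, the case where $H$ has prime power order and $V$ is trivial. When $p$ divides $|G|$, neither the ghost algebra of \cite{BD} nor the idempotents used in \cite{Bc3} are defined over $k$.

\smallskip
Our approach rests on a finiteness property that is special to positive characteristic. Let $\VV$ be the class of subquotients of direct powers of $G$. Let $f_X$ be Dress's idempotent of the $p$-local Burnside ring of $X$ attached to $O^p(X)$. If $S$ is a simple biset functor over $k$, then the groups $X\in\VV$ with $f_XS(X)\ne0$ have \emph{bounded $p'$-order}. Among those of largest $p'$-order there is a unique smallest one $K$, and $S$ is determined by $K$ and the simple $k\Out(K)$-module $W=f_KS(K)$, cf.~Theorem~\ref{thm param}. We write $S=S_{(K,W)}$. The group $K$ need not be a subquotient of $G$. In return, $S(G)$ can be computed from the $p$-subgroups $Q$ of $G$ and the homomorphisms $K\to N_G(Q)/Q$ alone, cf.~Theorem~\ref{thm reduction}. These results hold for all finite groups.

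\smallskip
Suppose now that the Sylow $p$-subgroups of $G$ are abelian. Then a pair $(K,W)$ occurs if and only if $K$ satisfies an explicit congruence condition, with no condition on $W$, cf.~Theorem~\ref{thm saturated}. Moreover,
\[
  S_{(K,W)}(G)\;\cong\;\bigoplus_X\Tr_1^{\Sigma(X)}\bigl(\LL(X)\bigr),
\]
cf.~Theorem~\ref{thm formula}. Here $X$ runs through certain subgroups of $G\times K/O_p(K)$, and $\LL(X)$ is built explicitly from $W$, permutation modules and Steinberg modules. As in Webb's formula, the simple modules of outer automorphism groups are regarded as given. The result covers every prime $p$ with $p^3\nmid|G|$. For a group all of whose Sylow subgroups are abelian, such as $\mathrm{SL}_2(2^n)$ or $J_1$, it covers all primes. It then describes all simple modules of the ring $B(G,G)$, these being Galois orbits of simple $\overline{\FF}_pB(G,G)$-modules.

\smallskip
Section~\ref{sec prelim} fixes notation, and Section~\ref{sec deflation} proves the divisibility theorem behind the finiteness property. The parametrization and the reduction for arbitrary groups follow in Section~\ref{sec extremal}. Section~\ref{sec frames} contains a lemma on Steinberg modules, which is applied in Section~\ref{sec abelian} to groups with abelian Sylow $p$-subgroups.

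\medskip
All groups are finite. The group $G$, the class $\VV$ and the field $k$ are fixed as above, and $\OO:=\ZZ_{(p)}$.

\section{Preliminaries}\label{sec prelim}

We refer to \cite[Chapters 2--5]{Bc2} for the facts recalled in this section.

\begin{nothing}\label{noth bisets}{\bf Bisets.}\;
For $L\le X\times Y$, let $[L]\in B(X,Y)$ be the class of $(X\times Y)/L$. We denote the projections by $p_1$ and $p_2$, set $k_1(L):=\{x\mid(x,1)\in L\}$, and define $k_2(L)$ similarly. Opposite bisets are denoted by $-^\circ$, and $\Delta_\alpha$ is the graph $\{(\alpha(y),y)\}$ of an isomorphism $\alpha$.

A homomorphism $\phi\colon U\to X$ defines $\phi_*\in B(X,U)$ and $\phi^*=(\phi_*)^\circ$. We write $\phi_*(a)$ and $\phi^*(b)$ for the images of $a\in B(U)$ and $b\in B(X)$ under the induced maps of Burnside rings. We regard $B(U)$ as a subring of $B(U,U)$ by induction along the diagonal. For a second homomorphism $\psi\colon U\to Y$ one has
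\begin{equation}\label{eqn rules}
 \phi_*\,a\,\psi^*=(\phi,\psi)_*(a),\qquad \phi^*\,b=\phi^*(b)\,\phi^*,\qquad b\,\phi_*=\phi_*\,\phi^*(b).
\end{equation}
For $\phi'\colon U'\to X$, the Mackey formula reads $\phi^*\phi'_*=\sum_x(p_1)_*p_2^*$. Here $x$ runs through $\phi(U)\backslash X/\phi'(U')$, and $p_1,p_2$ are the projections of $\{(u,u')\mid\phi(u)={}^x\phi'(u')\}$.
\end{nothing}

\begin{nothing}\label{noth idem}{\bf Idempotents.}\;
(a) Let $|a^Y|$ be the mark of $a\in\QQ B(U)$ at $Y\le U$, and let $\mu$ be the M\"obius function of the subgroup lattice. The idempotent $e_U=|U|^{-1}\sum_{Y\le U}|Y|\mu(Y,U)[U/Y]$ has mark $1$ at $U$ and mark $0$ elsewhere. For $N\trianglelefteq U$, Bouc's deflation number is
\[
 m_{U,N}:=\frac1{|U|}\sum_{YN=U}|Y|\,\mu(Y,U).
\]
One has $m_{U,M}=m_{U,N}\,m_{U/N,M/N}$ for normal subgroups $N\le M$. With $[Y]$ running through the conjugacy classes of subgroups of $U$, one also has
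\begin{equation}\label{eqn def}
 \phi_*(a)=\sum_{[Y]}\frac{|a^Y|\;m_{Y,Y\cap\ker\phi}}{[N_U(Y):Y]}\,\Ind_{\phi(Y)}^X(e_{\phi(Y)}).
\end{equation}

(b) By \cite{D} and \cite{Y}, there is an idempotent $f_U\in\OO B(U)$ whose mark at $Y$ is $1$ if $Y\ge O^p(U)$ and $0$ otherwise. The element $f_U-1$ involves only those $[U/Y]$ with $Y\not\ge O^p(U)$. Hence the elements $\Ind_Y^U(f_Y)$ form an $\OO$-basis of $\OO B(U)$. Such an element can occur in $a$ only if $|a^{Y'}|\neq0$ for some $Y'$ with $O^p(Y')=O^p(Y)$. In particular, if $\phi\colon U\to X$ is surjective, then $\phi_*(f_U)$ is an $\OO$-linear combination of the $\Ind_Y^X(f_Y)$ with $Y\ge O^p(X)$. Comparing marks also shows that $f_U$ is inflated from $U/O_p(Z(U))$.

(c) Let $I_n$ be the $k$-span of all $\phi_*f_U\psi^*$ with $U\in\VV$ and $|U|_{p'}>n$. This is an ideal of the biset category on $\VV$. Indeed, for $\gamma\colon U'\to U$, the element $\gamma^*(f_U)$ has non-zero marks only at subgroups of $p'$-order at least $|U|_{p'}$. Now use (b), (\ref{eqn rules}) and the Mackey formula.
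\end{nothing}

\begin{nothing}\label{noth simple}{\bf Simple functors and traces.}\;
(a) Biset functors are defined on $\VV$ and over $k$. Let $K\in\VV$ and let $e\in kB(K,K)$ be an idempotent. Then $S\mapsto eS(K)$ is a bijection, on isomorphism classes, from the simple functors with $eS(K)\ne0$ to the simple $ekB(K,K)e$-modules. For such a functor, with $W:=eS(K)$, the space $S(X)$ is isomorphic to the image of the natural map
\begin{equation}\label{eqn image}
 kB(X,K)e\otimes W\to\Hom_k\bigl(ekB(K,X),W\bigr).
\end{equation}

(b) For a $k\Sigma$-module $M$, let $\Tr_1^\Sigma(M)$ be the image of $\sum_{\sigma\in\Sigma}\sigma$. Its dimension is the multiplicity of the projective cover of the trivial module as a direct summand of $M$. We write $M\otimes_\Sigma M'$ for the coinvariants of $M\otimes M'$.
\end{nothing}

\section{Divisibility of deflations}\label{sec deflation}

The goal of this section is Theorem~\ref{thm divisible}. The cancellation of chains in the first lemma is of the type used by Kn\"orr and Robinson \cite{KR}, and by Bux \cite{Bu} in his proof of Webb's conjecture.

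\begin{lemma}\label{lem chains}
Let $N\le M$ be normal subgroups of $Y$ such that $M/N$ is a $p$-group. Suppose that no non-trivial normal $p$-subgroup $Q$ of $Y$ satisfies $QN=M$. Then $\sum_X|X|\mu(X,Y)=0$, where $X$ runs through the subgroups with $XN=Y$ and $p\mid|X\cap M|$.
\end{lemma}

\begin{proof}
Consider the chains $\sigma=(Q_0<\dots<Q_n)$ of non-trivial $p$-subgroups of $M$ with $Q_0N=M$ and $Q_i\trianglelefteq Q_n$ for all $i$. Let $X_\sigma$ be the stabilizer of $\sigma$ in $X\le Y$. Put $w(X):=|X|$ if $XN=Y$, and $w(X):=0$ otherwise. We claim that
\[
 \sum_{\sigma:\;Q_n\le X}(-1)^nw(X_\sigma)
\]
equals $|X|$ for the subgroups $X$ in the statement. For all other $X$ it is clearly $0$.

An $X$-orbit of chains contributes $(-1)^n|X|$ if $X_\sigma N=Y$, and $0$ otherwise. Let $R$ be a Sylow $p$-subgroup of $X_\sigma\cap M$, so that $R\ge Q_n$. If $R>Q_n$, append $R$ to $\sigma$. If $R=Q_n$ and $n\ge1$, delete $Q_n$. In the latter case $Q_n$ is a Sylow $p$-subgroup of the stabilizer in $X\cap M$ of the shorter chain, because it is one of its own normalizer in that group. So the two operations are mutually inverse on orbits.

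If $\sigma'$ arises by appending $R$, the Frattini argument gives $X_\sigma=(X_\sigma\cap M)X_{\sigma'}$. Since $X_{\sigma'}N\ge Q_0N=M$, we get $X_\sigma N=X_{\sigma'}N$. Thus paired orbits cancel. The only unpaired orbit consists of the Sylow $p$-subgroups of $X\cap M$, and it contributes $|X|$ by the same argument. This proves the claim.

The sum in the lemma is therefore $\sum_\sigma(-1)^n\sum_{X\ge Q_n}\mu(X,Y)w(X\cap Y_\sigma)$. By hypothesis, $Q_n\le Y_\sigma<Y$. Weisner's theorem gives $\sum_{X\cap Y_\sigma=Z}\mu(X,Y)=0$ for every $Z\le Y_\sigma$. Hence each inner sum vanishes.
\end{proof}

Let $\Aut_{Y/N}(Y)$ be the group of automorphisms of $Y$ that stabilize $N$ and act trivially on $Y/N$. Part~(b) below combines Gasch\"utz's count of generators \cite{Ga} with $p$-adic interpolation in their number. Such interpolation is familiar from tensor categories, cf.~\cite{Kn} and \cite{Ha}.

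\begin{corollary}\label{cor m}
Let $N\trianglelefteq Y$.

{\rm (a)} If $m_{Y,N}\ne0$, then $M=O_p(M)N$ for every normal $p$-subgroup $M/N$ of $Y/N$.

{\rm (b)} If $O_p(N)=1$, then $|\Aut_{Y/N}(Y)|$ divides $|N|\,m_{Y,N}$ in $\OO$.
\end{corollary}

\begin{proof}
(a) If $M>N$, then $p$ divides $|X\cap M|$ whenever $XN=Y$. Apply Lemma~\ref{lem chains}.

(b) The number of generating $s$-tuples of $Y$ lifting a fixed generating $s$-tuple of $Y/N$ is $\sum_{XN=Y}\mu(X,Y)|X\cap N|^s$. The group $\Aut_{Y/N}(Y)$ permutes these tuples freely. Take $s=1+(p-1)p^j$ and let $j\to\infty$. The $p$-adic limit is $\sum\mu(X,Y)|X\cap N|$, taken over the $X$ with $XN=Y$ and $p\nmid|X\cap N|$. By Lemma~\ref{lem chains} with $M=N$, this equals $|N|\,m_{Y,N}$.
\end{proof}

\begin{theorem}\label{thm divisible}
For every $c$ there is a number $n(c)$, depending also on $G$ and $p$, with the following property. If $U\in\VV$ satisfies $|U|_{p'}>n(c)$, and $\phi\colon U\to X$ is a homomorphism with $|X|\le c$, then $\phi_*(f_U)\in p\,\OO B(X)$.
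\end{theorem}

\begin{proof}
Put $N:=\ker\phi$. First deflate by $O_p(N)$ and apply \ref{noth idem}(b). The subgroups that appear are subnormal in $U/O_p(N)$ and have the same $p'$-order as $U$. So we may assume that $O_p(N)=1$.

Let $O^p(U)\le Y\le U$ and $M:=Y\cap N$, and suppose that $m_{Y,M}\ne0$. Let $v$ be the $p$-adic valuation. By (\ref{eqn def}), it suffices to show that $v(m_{Y,M}/[N_U(Y):Y])$ tends to infinity with $|Y|$.

Put $R:=N_N(Y)$. The group $C_N(O^p(U))$ is normal in $U$, and it is nilpotent, being a central extension of a $p$-group. Hence it is a $p'$-group. So the image $\bar R$ of $R$ in $\Aut_{Y/M}(Y)$ satisfies $v(|\bar R|)=v(|R|)$. Moreover $[N_U(Y):Y]=[N_U(Y):RY]\cdot[R:M]$, and the first factor is at most $c$. Thus we have to show that
\[
 d:=v(|M|\,m_{Y,M})-v(|\bar R|)
\]
tends to infinity.

Set $M_0:=M$. Let $M_{i+1}$ be the intersection of $M_i$ with all $M'\trianglelefteq Y$ such that $M_i/M'$ is a chief factor of $Y$. The formation of this series commutes with surjective homomorphisms. Now $Y$ is a quotient of a subgroup of a power of $G$. Projecting to the factors shows that $M_i=1$ for $i\ge|G|$, and that the chief factors of $Y$ have order at most $|G|$.

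Put $A_i:=\Aut_{Y/M_i}(Y/M_{i+1})$. The group $\bar R$ has a series whose factors are subgroups $R_i\le A_i$ of exponent dividing $|G|$. Since $O_p(M)=1$ and $m_{Y,M_{i+1}}\ne0$, Corollary~\ref{cor m}(a) gives $O_p(M_i/M_{i+1})=1$. By Corollary~\ref{cor m}(b) and the multiplicativity of $m$, we obtain $d\ge\sum_iv([A_i:R_i])$. If some $A_i$ has an element of order $p^j$, its orbits on $A_i/R_i$ show that $d\ge j-v(|G|)$.

Finally, $M_i/M_{i+1}$ is a direct product of minimal normal subgroups of $Y/M_{i+1}$. So $Y/M_{i+1}$ is a fibre product over $Y/M_i$ of extensions of $Y/M_i$ by single chief factors. If $p^j$ of these extensions are isomorphic, permuting them cyclically gives an element of order $p^j$ in $A_i$. If not, then $|Y/M_{i+1}|$ is bounded in terms of $|Y/M_i|$, $p^j$ and $|G|$. As $|Y/M_0|\le c$, either $d\ge j-v(|G|)$, or $|Y|$ is bounded in terms of $c$, $p^j$ and $|G|$. This completes the proof.
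\end{proof}

\section{A new parametrization of the simple functors}\label{sec extremal}

Throughout this section, no assumption is made on the Sylow subgroups of $G$.

Let $S$ be a simple functor, and let $H$ be any group with $S(H)\ne0$. By Theorem~\ref{thm divisible}, $I_n\cap kB(H,H)=0$ for $n=n(|H|^2)$. As $S$ is simple and generated by $S(H)$, the ideal $I_n$ annihilates $S$. So the groups $X$ with $f_XS(X)\ne0$ have bounded $p'$-order. Such groups exist, since a minimal group of $S$ is one.

\begin{definition}\label{def extremal}
(a) Among the groups $X\in\VV$ with $f_XS(X)\neq0$, consider those for which $|X|_{p'}$ is maximal. A group of smallest order among the latter is called \emph{extremal} for $S$.

(b) For $K\in\VV$ and $M\le K\times K$, we set
\[
 \pi([M]):=\frac{|K|}{|M|}\sum_{\alpha\in\Aut(K),\ \Delta_\alpha\le M}\bar\alpha\ \in\QQ\Out(K)
\]
if $O_p(k_1(M))=1$, and $\pi([M]):=0$ otherwise. Equivalently, for a $(K,K)$-biset $\Omega$,
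\begin{equation}\label{eqn pi}
 \pi([\Omega])=\frac1{|Z(K)|}\sum_{\bar\alpha\in\Out(K)}|\Omega_0^{\Delta_\alpha}|\cdot\bar\alpha,
\end{equation}
where $\Omega_0$ consists of the points with trivial stabilizer in $O_p(K)\times1$. The group $O_p(Z(K))$ acts freely on $\Omega_0^{\Delta_\alpha}$. So the coefficients lie in $\OO$, and we obtain a linear map $\pi\colon kB(K,K)\to k\Out(K)$.

(c) A pair $(K,W)$, with $K\in\VV$ and $W$ a simple $k\Out(K)$-module, is called \emph{admissible} if $\pi(I_n\cap kB(K,K))$ annihilates $W$, where $n=|K|_{p'}$.
\end{definition}

\begin{lemma}\label{lem action}
Let $K$ be extremal for the simple functor $S$, and put $W:=f_KS(K)$.

{\rm (a)} For $L\le X\times K$, the elements $[L]f_K$ and $f_K[L]^\circ$ act as zero on $S$, unless $p_2(L)=K$ and $O_p(k_2(L))=1$.

{\rm (b)} For $x\in kB(K,K)$, the element $f_Kxf_K$ acts on $W$ as $\pi(x)$.

{\rm (c)} Every extremal group for $S$ is isomorphic to $K$.
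\end{lemma}

\begin{proof}
(a) For $Y<K$, the restriction of $f_K$ to $Y$ is $0$, unless $Y\ge O^p(K)$. In that case it is $f_Y$, and $f_YS(Y)=0$. If $\phi\colon K\to K/N$ is the quotient by a non-trivial normal $p$-subgroup, then $\phi_*f_K=f_{K/N}\phi_*f_K$ by (\ref{eqn rules}), and $f_{K/N}S(K/N)=0$. These facts and their opposites give (a).

(b), (c) Let $K'$ also be extremal, let $n:=|K|_{p'}$, and let $M\le K'\times K$. By (a), $f_{K'}[M]f_K$ acts as zero unless both projections of $M$ are onto and $O_p(k_i(M))=1$ for $i=1,2$. Assume this. Let $e=\sum_{[Y]}c_Y[M/Y]\in\OO B(M)$ be the idempotent with mark $1$ exactly at the subgroups of $p'$-order at most $n$. By \ref{noth idem}(b), $(p_1)_*(1-e)p_2^*\in I_n$. Hence $[M]$ acts as $\sum c_Y[Y]$.

By (a), only those $Y$ matter whose two projections are onto. For such $Y$, the group $k_i(Y)$ is a normal $p$-subgroup of $k_i(M)$, and so is trivial. Thus $Y$ is the graph of an isomorphism. It is then maximal among the subgroups of $M$ of $p'$-order at most $n$, whence $c_Y=[N_M(Y):Y]^{-1}$. For $K'=K$ this gives (b). Since $W$ generates $S$, some $f_{K'}[M]f_K$ acts non-trivially, and (c) follows.
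\end{proof}

\begin{theorem}\label{thm param}
Sending $S$ to $(K,f_KS(K))$, where $K$ is extremal for $S$, induces a bijection from the isomorphism classes of simple functors on $\VV$ to the isomorphism classes of admissible pairs. We denote its inverse by $(K,W)\mapsto S_{(K,W)}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem action} and \ref{noth simple}(a), the map is well defined and injective. Let $(K,W)$ be admissible, and put $n:=|K|_{p'}$. Let $J$ be the span of all $[M]$ such that $k_1(M)$ and $k_2(M)$ are $p$-groups. It is closed under composition and contains every $f_X$. If $|X|_{p'}=|Y|_{p'}=n$, then
\begin{equation}\label{eqn IJ}
 f_X\,kB(X,Y)\,f_Y\subseteq I_n+J.
\end{equation}
Indeed, modulo $I_n$ the space $kB(X,Y)$ is spanned by the $[M]$ with $|M|_{p'}\le n$. If $f_X[M]f_Y\ne0$, then the projections of $M$ contain $O^p(X)$ and $O^p(Y)$, and so $[M]\in J$.

On $J\cap kB(K,K)$, the map $\pi$ coincides with the usual algebra homomorphism onto $k\Out(K)$, which annihilates the bisets factoring through smaller groups. By (\ref{eqn IJ}) and admissibility, $\pi$ makes $W$ a simple $f_KkB(K,K)f_K$-module. Let $S$ be the corresponding simple functor. By (\ref{eqn image}), $f_XS(X)=0$ as soon as $f_KkB(K,X)f_XkB(X,K)f_K$ annihilates $W$. This holds if $|X|_{p'}>n$, by admissibility. It also holds if $|X|_{p'}=n$ and $|X|<|K|$, by (\ref{eqn IJ}). Thus $K$ is extremal for $S$.
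\end{proof}

\begin{notation}\label{not Lambda}
Fix $K\in\VV$, and set $\Kb:=K/O_p(K)$ and $\Gh:=G\times\Kb$. By an \emph{extension} we mean a group $Y\in\VV$ with a surjection $Y\to\Kb$ whose kernel is a $p$-group; this kernel is then $O_p(Y)$. \emph{Morphisms} are homomorphisms compatible with the maps to $\Kb$. Subgroups of $\Gh$ are mapped to $\Kb$ by $p_2$. We say that two morphisms to an extension $Y$ \emph{agree} on a subgroup $U$ if their restrictions to $U$ are surjective and are conjugate under $O_p(Y)$.

Let $\Lambda$ be the set of pairs $(T,\phi)$, where $T\le\Gh$ is an extension and $\phi\colon T\to K$ is a surjective morphism. The map
\[
 (T,\phi)\mapsto L:=\{(p_1(t),\phi(t))\mid t\in T\}
\]
identifies $\Lambda$ with the set of $L\le G\times K$ such that $p_2(L)=K$, $k_1(L)$ is a $p$-group, and $O_p(k_2(L))=1$. Such an $L$ amounts to a $p$-subgroup $Q=k_1(L)$ of $G$ and a homomorphism $K\to N_G(Q)/Q$ that is injective on $O_p(K)$.

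The group $G\times\Aut(K)$ acts on $\Lambda$, and the $G$-orbits are the $G\times K$-conjugacy classes. Let $E$ be the permutation $k\Out(K)$-module on these orbits. Define a bilinear form $\beta$ on $E$ by
\[
 \beta\bigl((T,\phi),(T',\phi')\bigr):=\bigl|\{TgT'\subseteq\Gh\mid g\in G,\ \phi\text{ and }{}^g\phi'\text{ agree on }T\cap{}^gT'\}\bigr|.
\]
We also regard $\beta$ as a map $E\to E^*$.
\end{notation}

\begin{theorem}\label{thm reduction}
For every admissible pair $(K,W)$ one has $S_{(K,W)}(G)\cong\Tr_1^{\Out(K)}(\im(\beta)\otimes W)$.
\end{theorem}

\begin{proof}
Put $n:=|K|_{p'}$. Modulo $I_n$, the space $kB(G,K)$ is spanned by the $[L]$ with $|L|_{p'}\le n$. By (\ref{eqn image}) and Lemma~\ref{lem action}, $S_{(K,W)}(G)$ is therefore isomorphic to the image of
\[
 E\otimes W\to E^*\otimes W,\qquad y\otimes w\mapsto\bigl(x\mapsto\pi(x^\circ y)w\bigr).
\]
Let $b(x,y)$ be the coefficient of $1$ in $\pi(x^\circ y)$. The form $b$ is $\Out(K)$-invariant, and the displayed map is $y\otimes w\mapsto\Tr_1^{\Out(K)}(b(-,y)\otimes w)$. It remains to show that $b$ is a non-zero multiple of $\beta$.

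Put $\Delta:=\Delta_{\mathrm{id}}$ and $K^{(2)}:=K\times_{\Kb}K=(O_p(K)\times1)\rtimes\Delta$. A point of $\Omega$ lies in $\Omega_0^\Delta$ if and only if its stabilizer in $K^{(2)}$ is $\Delta$. Each orbit of type $K^{(2)}/\Delta$ contains $|Z(K)|_p$ such points. By (\ref{eqn pi}), $|Z(K)|_{p'}\cdot b(x,y)$ is the coefficient of $[K^{(2)}/\Delta]$ in the restriction of $x^\circ y$ to $K^{(2)}$.

Let $x=(T,\phi)$ and $y=(T',\phi')$. The orbits of $G\times K^{(2)}$ on the cartesian product of the two corresponding $G\times K$-sets are indexed by $T\backslash\Gh/T'$. After dividing by $G$, the orbit indexed by $g\in G$ becomes $K^{(2)}/(\phi,{}^g\phi')(T\cap{}^gT')$. This is of type $K^{(2)}/\Delta$ if and only if $\phi$ and ${}^g\phi'$ agree on $T\cap{}^gT'$.
\end{proof}

\section{An operator on frames}\label{sec frames}

Throughout this section, $q$ is a power of $p$, and $V$ and $F$ are finite-dimensional $\FF_q$-vector spaces with $\dim F=r$.

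\begin{nothing}{\bf Steinberg modules.}\;
(a) Take the exterior $k$-algebra on symbols $x_\ell$, indexed by the lines $\ell\le V$, with the graded derivation $d$ given by $dx_\ell=1$. The Orlik--Solomon algebra $C=\bigoplus_jC_j$ is its quotient by the elements $d(x_{\ell_1}\cdots x_{\ell_j})$ for linearly dependent lines. One has $C_j=\bigoplus_{\dim B=j}\St(B)$. Here $\St(B)$ is spanned by the products of lines with direct sum $B$, and is the Steinberg module of $\GL(B)$, cf.~\cite{OS}. In particular, $\St(0)=k$. We set
\[
 \HH_r(V):=C_r/dC_{r+1}.
\]
Let $s$ be left multiplication by $\sum_\ell x_\ell$. If $V\ne0$, the number of lines is $1$ in $k$, so that $ds+sd=1$. For $\dim V=n\ge1$, it follows that $\HH_0(V)=0$ and $\dim\HH_r(V)=q^{\binom r2}\binom{n-1}{r-1}_q$.

(b) The simple $k\GL_r(q)$-modules are the highest weight modules $L(\lambda)$ with $0\le\lambda_i-\lambda_{i+1}\le q-1$. Two of them are isomorphic if and only if their weights differ by a multiple of $(q-1,\dots,q-1)$. The Steinberg module has weight $(q-1)(r-1,\dots,1,0)$. Let $U$ be the unipotent radical of the stabilizer of a hyperplane. By Smith's theorem, the invariants and coinvariants of $U$ on $L(\lambda)$ are the $\GL_{r-1}(q)\times\GL_1(q)$-modules
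\[
 L(\lambda_1,\dots,\lambda_{r-1})\otimes L(\lambda_r)\quad\text{and}\quad L(\lambda_2,\dots,\lambda_r)\otimes L(\lambda_1),
\]
respectively, cf.~\cite{Sm} and \cite[Section~2]{He}.
\end{nothing}

Let $\Inj(F,V)$ be the set of injective linear maps. Define an endomorphism $\tau$ of $k\Inj(F,V)$ by
\[
 \tau(v):=\sum_{\ell\not\le v(F)}\ \sum_{\chi\in\Hom(F,\ell)}(v+\chi),
\]
where $\ell$ runs through lines.

\begin{lemma}\label{lem frames}
Let $W$ be a simple $k\GL(F)$-module. If $W\not\cong\St(F)$, then $\tau$ induces zero on $k\Inj(F,V)\otimes_{\GL(F)}W$. If $W=\St(F)$, this space is $C_r$, and $\tau$ induces a projection onto $dC_{r+1}$.
\end{lemma}

\begin{proof}
The case $r=0$ is clear, so let $r\ge1$. The space is $\bigoplus_BW(B)$, where $B$ runs through the $r$-dimensional subspaces of $V$ and $W(B)$ is $W$ transported to $B$. The number of lines outside $B$ is divisible by $p$, so the terms with $\chi=0$ cancel. Thus a component $W(B)\to W(B')$ of $\tau$ is zero, unless $H:=B\cap B'$ is a hyperplane in $B$. In that case it is the sum of all isomorphisms $B\to B'$ that are the identity on $H$.

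Suppose that such a component is non-zero for $W=L(\lambda)$. Then the sum over the pointwise stabilizer $U\rtimes\GL_1(q)$ of a hyperplane is non-zero on $W$. So the sum over $U$ induces an isomorphism from the $U$-coinvariants to the $U$-invariants, and $q-1$ divides $\lambda_r$. Hence the differences $\lambda_i-\lambda_{i+1}$ are all $0$ or all $q-1$. For $r\ge2$, the first case is impossible, because the sum over $U$ annihilates one-dimensional modules. Thus $W\cong\St(F)$.

Now let $W=\St(F)$; we may assume $V\ne0$. For distinct lines $b,b'$ of $B$ outside $H$, one has $x_bx_{b'}=(x_b-x_{b'})x_{(b+b')\cap H}$. So $\St(B)$ is spanned by the elements $x_bh$ with $h\in\St(H)$. The $B'$-component of $\tau(x_bh)$ is $(q-1)\sum_{\ell\le B'}x_\ell h$. This is also the $B'$-component of $-sd(x_bh)$, hence that of $ds(x_bh)$. The component $\St(B)\to\St(B)$ of $ds$ is multiplication by the number of lines outside $B$, hence zero. Therefore $\tau=ds$, which is a projection onto $dC_{r+1}$ since $dsd=d$.
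\end{proof}

\section{Groups with abelian Sylow $p$-subgroups}\label{sec abelian}

Throughout this section we assume that $G$, and hence every group in $\VV$, has abelian Sylow $p$-subgroups. We fix $K\in\VV$ and a simple $k\Out(K)$-module $W$, and we keep Notation~\ref{not Lambda}.

\begin{notation}\label{not types}
Let $A$ run through the simple $\FF_p[\Kb/O^{p'}(\Kb)]$-modules, and write $1$ for the trivial one. For an extension $Y$, the group $O^{p'}(\Kb)$ acts trivially on $O_p(Y)$. Hence $O_p(Y)=\prod_AY(A)$, where all composition factors of $Y(A)$ are isomorphic to $A$. One has $Y(1)=O_p(Z(Y))$, and $Y(A)\le O^p(Y)$ for $A\ne1$.

Put $Y_A:=Y/\prod_{B\ne A}Y(B)$. Then $Y$ is the fibre product of the $Y_A$ over $\Kb$. A morphism $Y\to Y'$ is the same as a family of morphisms $Y_A\to Y'_A$, and it is surjective if and only if all of these are.

Let $\Sur(Y,Y')$ be the set of surjective morphisms modulo $O_p(Y')$-conjugation. Define the groups
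\[
 \Gamma_A:=\Sur(K_A,K_A),\qquad\Gamma:=\Sur(K,K)=\prod_A\Gamma_A.
\]
The map $\Gamma\to\Out(K)$ has normal image, and its kernel is a quotient of the $p'$-group $Z(\Kb)$. So $W$ is a semisimple $k\Gamma$-module. Each simple $k\Gamma$-module has the form $W'=\bigotimes_AW'_A$.
\end{notation}

\begin{lemma}\label{lem split}
Let $A\ne1$ and let $Y$ be an extension. If $H^1(\Kb,A)=0$, then $Y_A=Y(A)\rtimes\Kb$, all complements are conjugate, and $H^1(Y_A,A)=\Hom_{\Kb}(Y(A),A)$. In any case, $Y(A)\ne1$ implies $H^1(Y_A,A)\ne0$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $\Kb$, and put $N:=N_{\Kb}(P)$ and $D:=O^{p'}(\Kb)$. Then $\Kb=DN$, so $A$ is a simple $N$-module. By Burnside's fusion theorem and the focal subgroup theorem, the largest abelian $p$-quotient of $D$ is $P/[P,N\cap D]$. Hence $H^1(\Kb,A)=\Hom_N(D,A)=\Hom_N(P,A)$.

If this is zero, then by coprime action $A$ is not a composition factor of $P$. So $Y(A)$ is a direct factor of the preimage of $P$ in $Y_A$, and Gasch\"utz's splitting theorem applies. Conjugacy follows from $H^1(\Kb,Y(A))=0$. The remaining assertions follow from the inflation-restriction sequence.
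\end{proof}

\begin{definition}\label{def L}
(a) A module $A\ne1$ is \emph{critical} if $H^1(\Kb,A)=0$ and $K(A)\cong A^r$ for some $r\ge0$. We then put $F_A:=H^1(K_A,A)$, a space of dimension $r$ over $\FF_q=\End_{\Kb}(A)$. The module $1$ is \emph{critical} if $K_1\cong C_p^r\times\Kb$ as extensions for some $r\ge0$. We then put $F_1:=K(1)$. In both cases $\Gamma_A/O_p(\Gamma_A)=\GL(F_A)$. We call $W'_A$ \emph{exceptional} if $A$ is critical and $W'_A=\St(F_A)$.

(b) Let $\XX$ be the set of extensions $X\le\Gh$ such that $[N_{\Gh}(O^p(X)):X]$ is prime to $p$. For $X\in\XX$, put $P_A:=k\Sur(X_A,K_A)\otimes_{\Gamma_A}W'_A$ and
\[
 \LL_A(X,W'_A):=\begin{cases}
 P_A&\text{if $W'_A$ is not exceptional,}\\
 \HH_r\bigl(H^1(X_A,A)\bigr)&\text{if $W'_A$ is exceptional and $A\ne1$,}\\
 P_1\oplus\bigoplus_R\St(X(1)/R)&\text{if $W'_A$ is exceptional and $A=1$.}
 \end{cases}
\]
Here $R$ runs through the subgroups of $X(1)$ with $X_1/R\cong C_p^{r+1}\times\Kb$ as extensions. With $W'$ running through the simple $k\Gamma$-modules, set
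\[
 \LL(X):=\bigoplus_{W'}\Hom_\Gamma(W',W)\otimes\bigotimes_A\LL_A(X,W'_A).
\]

(c) The stabilizer of $X$ in $G\times\Aut(K)$ acts on $\LL(X)$ by transport of structure. Let $\Sigma(X)$ be its quotient by the subgroup of those $(g,\alpha)$ for which there is $(g,u)\in X$ such that $\alpha$ induces conjugation by $u$ on $\Kb$. We will see that this subgroup acts trivially.
\end{definition}

\begin{theorem}\label{thm formula}
If $(K,W)$ is admissible, then
\[
 S_{(K,W)}(G)\cong\bigoplus_X\Tr_1^{\Sigma(X)}\bigl(\LL(X)\bigr)
\]
as $k$-vector spaces, where $X$ runs through representatives of the $G\times\Aut(K)$-orbits on $\XX$.
\end{theorem}

The proof requires three lemmas. The first one breaks $\beta$ into tensor products of smaller forms, and the other two evaluate the factors.

\begin{nothing}\label{noth local}{\bf The local forms.}\;
Write $f_U=\sum_{[Y]}c_Y[U/Y]$. For morphisms $\phi,\phi'$ to $K$ defined on $U$, let $\lambda_U(\phi,\phi')$ be the sum of the $c_Y$ over the classes $[Y]$ on which $\phi$ and $\phi'$ agree.

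Let $U$ be an extension, put $D:=\prod_{A\ne1}U(A)$, and let $Y\le U$ map onto $\Kb$. By \ref{noth idem}(b), $c_Y=0$ unless $Y\ge U(1)$, that is, unless $YD=U$. In that case $N_U(Y)=Y$, and $f_U$ has the same marks as $e_U$ on all overgroups of $Y$. So $c_Y=\mu(Y,U)$. The supplements $Y$ of $D$ in $U$ correspond to the families of supplements $Y_A$ of $U(A)$ in $U_A$, for $A\neq1$, compatibly with inclusion and conjugation. Thus
\begin{equation}\label{eqn cY}
 c_Y=\prod_{A\ne1}\mu(Y_A,U_A).
\end{equation}

For $X\in\XX$, let $E(X)$ have as basis the pairs $(T,\phi)\in\Lambda$ with $O^p(X)\le T\le X$, where $\phi$ is taken modulo $O_p(K)$-conjugation. Since $X=T\cdot X(1)$, the group $X$ fixes each basis element. Define
\[
 \beta_X\bigl((T,\phi),(T',\phi')\bigr):=[X:TT']\cdot\lambda_{T\cap T'}(\phi,\phi').
\]
By (\ref{eqn cY}), one has $(E(X),\beta_X)=\bigotimes_A(E_A,\beta_A)$, with the following factors.

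(i) For $A\ne1$, $E_A:=k\Sur(X_A,K_A)$. The value $\beta_A(\phi,\phi')$ is the sum of the $\mu(Y,X_A)$ over the classes $[Y]$ on which $\phi$ and $\phi'$ agree.

(ii) The space $E_1$ has as basis the pairs $(T,\phi)$ with $T\le X_1$ and $\phi\colon T\to K_1$ a surjective morphism. The value of $\beta_1$ on two such pairs is $1$ if $TT'=X_1$ and $\phi,\phi'$ agree on $T\cap T'$. Otherwise it is $0$.

We identify these spaces with their duals by means of their bases, so that the forms become operators. Note that $\Gamma_A$ permutes the basis of $E_A$ freely.
\end{nothing}

\begin{lemma}\label{lem localize}
There is a $k\Out(K)$-module isomorphism $\im(\beta)\cong\bigl(\bigoplus_{X\in\XX}\im(\beta_X)\bigr)^{\Gh}$.
\end{lemma}

\begin{proof}
With the coefficients $c_Y$ of $f_T$, put $\{T,\phi\}:=\sum_{[Y]}c_Y\,(Y,\phi|_Y)$, omitting the terms with $\phi(Y)\ne K$. These elements form a basis of $E$. The product of the restrictions of $f_T$ and $f_{{}^gT'}$ to $T\cap{}^gT'$ is $f_{T\cap{}^gT'}$ if $O^p(T)={}^gO^p(T')$, and $0$ otherwise. The Mackey formula therefore gives
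\[
 \beta(\{T,\phi\},\{T',\phi'\})=\sum_{TgT',\ {}^gO^p(T')=O^p(T)}\lambda_{T\cap{}^gT'}(\phi,{}^g\phi').
\]
Define $\rho_X\colon E\to E(X)$ by $\rho_X\{T',\phi'\}:=\sum(X\cap{}^gT',{}^g\phi')$. The sum is over the double cosets $XgT'$ with ${}^gO^p(T')=O^p(X)$, and non-surjective terms are again omitted. For each basis element $(T,\phi)$ of $E(X)$ and each $y\in E$, we obtain
\begin{equation}\label{eqn adjoint}
 \beta(\{T,\phi\},y)=\beta_X\bigl((T,\phi),\rho_X(y)\bigr).
\end{equation}

By Sylow's theorem, each $(T,\phi)\in\Lambda$ is a basis element of some $E(X)$. Let $N\le\Gh$ be the stabilizer of this basis element. Then $X/O^p(T)$ is a Sylow $p$-subgroup of $N/O^p(T)$, so $X$ is unique up to $N$-conjugation. Thus the orbits of triples $(X,T,\phi)$ correspond bijectively to the basis of $E$. The coefficient of $(T,\phi)$ in $\rho_X\{T,\phi\}$ is $[N:X]$, which is prime to $p$. Every other term is conjugate to $(T,\phi)$ or has a smaller group. Hence $(\rho_X)_X$ is an isomorphism from $E$ onto $(\bigoplus_XE(X))^{\Gh}$.

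By (\ref{eqn adjoint}), $\im(\beta)$ is isomorphic to the image of these fixed points under $\bigoplus\beta_X$. The lemma follows, since each $N_{\Gh}(X)/X$ is a $p'$-group.
\end{proof}

\begin{lemma}\label{lem nontrivial}
For $A\ne1$, the image of $\beta_A$ on $E_A\otimes_{\Gamma_A}W'_A$ is canonically isomorphic to $\LL_A(X,W'_A)$.
\end{lemma}

\begin{proof}
For a supplement $Y$ of $X(A)$, the interval $[Y,X_A]$ is the submodule lattice of $X(A)/(Y\cap X(A))$. So $\mu(Y,X_A)=(-1)^jq^{\binom j2}$ if this module is $A^j$, and $\mu(Y,X_A)=0$ if it is not semisimple. Modulo $p$, only $X_A$ and its maximal subgroups contribute.

Fix $\phi$. The maximal subgroups $Y$ with $\phi(Y)=K_A$ are the zero sets of the cocycles $\eta\colon X_A\to A$ that do not vanish on $\ker\phi$. Their conjugacy classes correspond to the lines $\langle\eta\rangle$ of $H^1(X_A,A)$ outside $\phi^*H^1(K_A,A)$. The morphisms equal to $\phi$ on $Y$ are the pointwise products $(\iota\eta)\cdot\phi$ with $\iota\in\Hom_{\Kb}(A,K(A))$, and these are pairwise non-conjugate. Hence $\beta_A=1-\tau_A$, where
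\begin{equation}\label{eqn tauA}
 \tau_A(\phi)=\sum_{\langle\eta\rangle}\sum_\iota(\iota\eta)\cdot\phi=-\sum_{\eta}\sum_\iota(\iota\eta)\cdot\phi.
\end{equation}

Suppose that $A$ is not critical. Then $H_0:=H^1(K_A/\soc K(A),A)$ is non-zero, by Lemma~\ref{lem split}. Replacing $\eta$ by $\eta+\phi^*\eta_0$, for $\eta_0\in H_0$, composes $(\iota\eta)\cdot\phi$ with the automorphism $(\iota\eta_0)\cdot\mathrm{id}$ of $K_A$. This automorphism is trivial on $\soc K(A)$ and on the quotient. So it lies in $O_p(\Gamma_A)$ and acts trivially on $W'_A$. Since $p$ divides $|H_0|$, the operator $\tau_A$ induces zero, and the image of $\beta_A$ is $P_A$.

Suppose that $A$ is critical. By Lemma~\ref{lem split}, $\phi\mapsto\phi^*$ identifies $\Sur(X_A,K_A)$ with $\Inj(F_A,H^1(X_A,A))$, and it identifies $\tau_A$ with $\tau$. Now apply Lemma~\ref{lem frames}.
\end{proof}

\begin{lemma}\label{lem trivial}
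The image of $\beta_1$ on $E_1\otimes_{\Gamma_1}W'_1$ is canonically isomorphic to $\LL_1(X,W'_1)$.
\end{lemma}

\begin{proof}
Let $(T,\phi)$ and $(T',\phi')$ be basis elements, with kernels $Q,Q'\le X(1)$. We claim that $\beta_1$ takes the value $1$ on them if and only if $\phi$ and $\phi'$ have a common extension $\psi\colon X_1\to K_1$ with kernel $QQ'$. Such an extension is necessarily unique.

If the value is $1$, then $X_1=(T\cap T')QQ'$, and $\phi$ is trivial on $T\cap T'\cap QQ'$. This defines $\psi$. Conversely, given $\psi$, we have $X_1=TQ'$. If $\phi(t)=\phi'(t')$, then $t^{-1}t'\in QQ'$, so $tQ$ meets $T'$. This proves the claim.

A non-trivial abelian $p$-group has $1$ modulo $p$ subgroups of index $p$. Hence the value of $\beta_1$ is the number of all common extensions $\psi$, minus the number of pairs $(\psi,R)$ in which $R$ has index $p$ in $\ker\psi$ and contains $QQ'$.

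Let $\theta\colon E_1\to k\Sur(X_1,K_1)$ send $(T,\phi)$ to the sum of its extensions. Let $E'$ have as basis the pairs $(R,i)$, where $R\le X(1)$ and $i\colon K_1\to X_1/R$ is an injective morphism whose image has index $p$. Define $\theta'\colon E_1\to E'$ by $\theta'(T,\phi):=\sum(R,i)$. The sum is over the $R$ with $R\cap T=Q$ and $[X_1:TR]=p$, and $i$ is the inverse of the isomorphism $TR/R\to K_1$ induced by $\phi$. With ${}^t$ denoting transposition, the preceding count says that
\[
 \beta_1=\theta^t\theta-\theta'^{\,t}\gamma\,\theta',
\]
where the coefficient of $(R,i')$ in $\gamma(R,i)$ is the number of common retractions of $i$ and $i'$. A retraction is determined by its kernel, so
\[
 \gamma(R,i)=\sum_{\langle c\rangle}\sum_\chi(R,c^\chi\cdot i)=-\sum_c\sum_\chi(R,c^\chi\cdot i).
\]
Here $c$ runs through the elements of order $p$ in $X(1)/R$ outside $i(K_1)$, and $\chi$ runs through $\Hom(K_1,\ZZ/p)$. The map $(\theta,\theta')$ is a surjection onto a free $k\Gamma_1$-module, as one sees from the pairs with $[X_1:T]\le p$. So it splits. The required image is thus the direct sum of $P_1$ and the image of $\gamma$ on $E'\otimes_{\Gamma_1}W'_1$.

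Let $Z_0$ consist of the $z\in K(1)$ with $z^p=1$ that are annihilated by every $\chi$. Then $Z_0=1$ if and only if the module $1$ is critical. Replacing $c$ by $c\,i(z)$, for $z\in Z_0$, composes $c^\chi\cdot i$ with $z^\chi\cdot\mathrm{id}\in O_p(\Gamma_1)$. Hence $\gamma$ induces zero in the non-critical case.

In the critical case, the subgroups $R$ that occur are those of Definition~\ref{def L}(b). Fix $R$, put $V:=X(1)/R$, and pass to the orbits of $O_p(\Gamma_1)=\Hom(\Kb,F_1)$ on the embeddings $i$. Restriction to $F_1$ gives a surjection $\sigma$ from these orbits to $\Inj(F_1,V)$. For fixed $c$ and fixed $\chi|_{F_1}$, the embeddings $c^\chi\cdot i$ represent each orbit in one fibre of $\sigma$ exactly once. Thus $\gamma=\sigma^t\tau\sigma$, and again $\sigma$ induces a split surjection. By Lemma~\ref{lem frames}, the image is zero unless $W'_1=\St(F_1)$. In that case it is $dC_{r+1}\cong\St(V)$, because $\dim V=r+1$.
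\end{proof}

\begin{proof}{\em of Theorem~\ref{thm formula}.}\;
Since $\Gamma$ permutes the basis of $E(X)$ freely, $\Tr_1^\Gamma(\im(\beta_X)\otimes W)$ is isomorphic to the image of $\beta_X$ on $E(X)\otimes_\Gamma W$. By Lemmas~\ref{lem nontrivial} and \ref{lem trivial}, this is canonically $\LL(X)$. Both $X$ and $\Gamma$ act trivially on it, so the action in Definition~\ref{def L}(c) factors through $\Sigma(X)$.

Let $\Gamma'$ be the image of $\Gamma$ in $\Out(K)$. The kernel of $\Gamma\to\Gamma'$ and the groups $N_{\Gh}(X)/X$ have order prime to $p$. So Theorem~\ref{thm reduction} and Lemma~\ref{lem localize} give
\[
 S_{(K,W)}(G)\cong\Tr_1^{\Out(K)/\Gamma'}\Bigl(\bigoplus_{X\in\XX/\Gh}\LL(X)^{N_{\Gh}(X)}\Bigr).
\]
The group $\Out(K)/\Gamma'$ permutes the summands. The stabilizer of the summand at $X$ is the quotient of $\Sigma(X)$ by the image of $N_{\Gh}(X)/X$, which is a normal $p'$-subgroup. Hence the orbit of $X$ contributes $\Tr_1^{\Sigma(X)}(\LL(X))$.
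\end{proof}

It remains to make admissibility explicit.

\begin{definition}
For a surjection $\phi\colon U\to K$, let $\delta(\phi)\in\OO$ be the coefficient of $[K/K]$ in $\phi_*(f_U)$. By (\ref{eqn def}),
\[
 \delta(\phi)=\sum_{O^p(U)\le Y\le U,\ \phi(Y)=K}\frac{m_{Y,Y\cap\ker\phi}}{[U:Y]}.
\]
We call $K$ \emph{saturated} if $\delta(\phi)\equiv0\pmod p$ whenever $U\in\VV$ and $\ker\phi$ is not a $p$-group.
\end{definition}

\begin{theorem}\label{thm saturated}
The pair $(K,W)$ is admissible if and only if $K$ is saturated.
\end{theorem}

\begin{proof}
Since $\pi(\phi_*f_U\phi^*)=\delta(\phi)$, the condition is necessary. Suppose that $K$ is saturated. Let $U\in\VV$ with $|U|_{p'}>|K|_{p'}$, and let $\gamma=(\phi,\psi)$ map $U$ onto $L\le K\times K$. In $\OO B(L)$ we have $\gamma_*(f_U)=\sum_Ya_Y\Ind_Y^L(f_Y)$, where $Y$ runs through the subgroups containing $O^p(L)$. All of these are normal in $L$. With $\{Y\}:=\Ind_Y^{K\times K}(f_Y)$, we must show that $\sum a_Y\pi(\{Y\})$ annihilates $W$.

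\smallskip
{\em Claim:} If $a_Y\ne0$, then $O_p(Y)=\gamma(O_p(U))$.

By \ref{noth idem}(b), $a_Y$ is the coefficient of $[L/Y]$ in $\gamma_*(f_U)$, so $Y$ contains $\gamma(O_p(Z(U)))$. As $O_p(U)\le O_p(Z(U))O^p(U)$, it contains $\gamma(O_p(U))$. Conversely, take $Y'\ge Y$ maximal with $a_{Y'}\ne0$. Then $\gamma_*(f_U)$ has a non-zero mark at $Y'$. By (\ref{eqn def}) and Corollary~\ref{cor m}(a), $O_p(Y')=\gamma(O_p(U'))$ for some $U'\ge O^p(U)$. Thus $O_p(Y)\le O_p(Y')\le\gamma(O_p(U))$, and the claim holds.

\smallskip
We may assume that $a_{Y_0}\ne0$ and $\pi(\{Y_0\})\ne0$ for some $Y_0$. By (\ref{eqn pi}), $\pi$ depends only on marks at subgroups of $p'$-order $|K|_{p'}$. Hence $|L|_{p'}=|K|_{p'}$, and some $\Delta_\alpha$ occurs as a stabilizer in $f_{Y_0}$. This graph contains $O_p(Z(Y_0))$. So $Y_0$ intersects $Z_1:=L\cap(K(1)\times1)$ trivially.

Let $\mathscr Y$ be the set of $Y$ with $a_Y\ne0$ and $p_2(Y)=K$; the other terms are annihilated by $\pi$. We have $k_1(L)\times1\le Z_1O^p(L)$. So the claim gives $L=Y\times Z_1$ for all $Y\in\mathscr Y$. Thus $Y$ is the graph of a homomorphism $Y_0\to Z_1$ that is trivial on $O_p(Y_0)$. This means that $Y=(\alpha_Y\times\mathrm{id})(Y_0)$ for an automorphism $\alpha_Y$ of $K$ acting trivially on $O_p(K)$ and on $\Kb$. Such an automorphism lies in $O_p(\Aut(K))$ and acts trivially on $W$.

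Put $a:=\sum_{Y\in\mathscr Y}a_Y$. Then $\sum a_Y\pi(\{Y\})$ acts on $W$ as $a\,\pi(\{Y_0\})$, and
\[
 a\cdot\delta(p_2|_{Y_0})=\delta(\psi)\equiv0\pmod p.
\]
Regard $Y_0$ as an extension via $p_2$. By (\ref{eqn cY}) and the first part of the proof of Lemma~\ref{lem nontrivial}, $\delta(p_2|_{Y_0})\equiv\prod_{A\ne1}(1-n_A)$. Here $n_A$ is the number of lines of $H^1((Y_0)_A,A)$ outside $H^1(K_A,A)$. If $K(A)=1$, then $Y_0(A)=1$, because $\Delta_\alpha\le Y_0\le(O_p(K)\times1)\Delta_\alpha$; so $n_A=0$. Otherwise $H^1(K_A,A)\ne0$ by Lemma~\ref{lem split}, and $p$ divides $n_A$. Therefore $a\equiv0\pmod p$, as required.
\end{proof}

Combining Theorems~\ref{thm param}, \ref{thm formula} and \ref{thm saturated} with \ref{noth simple}, we obtain the classification.

\begin{corollary}\label{cor list}
Let $G$ have abelian Sylow $p$-subgroups. Consider the pairs $(K,W)$, where $K\in\VV$ is saturated and $W$ is a simple $k\Out(K)$-module. Let $d(K,W)$ be the sum, over the $G\times\Aut(K)$-orbits of $X\in\XX$, of the multiplicity of the projective cover of the trivial $k\Sigma(X)$-module as a summand of $\LL(X)$. Then the isomorphism classes of simple $kB(G,G)$-modules correspond bijectively to the isomorphism classes of pairs with $d(K,W)\ne0$. The module attached to $(K,W)$ has dimension $d(K,W)$.
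\end{corollary}

\begin{remark}\label{rem finite}
The list involves only finitely many checks. A group $N\in\VV$ with $O_p(N)=1$ and bounded $p'$-order has bounded generalized Fitting subgroup, hence bounded order. If $d(K,W)\ne0$, then $|K|_{p'}\le n(|G|^2)$ and $|O_p(K)|\le|G|$, so $|K|$ is bounded. By Theorem~\ref{thm divisible} and the first step of its proof, saturation need only be tested on the surjections with $O_p(\ker\phi)=1$ and $|U|_{p'}\le n(|K|)$. These are again finite in number, up to isomorphism.
\end{remark}

\begin{example}
Let $G$ be the symmetric group of degree $3$, and let $p=3$. Suppose that $|K|_2=2^m$. By Remark~\ref{rem finite}, only the projections $\phi\colon K\times C_2^j\to K$ need to be tested. For these, $\delta(\phi)=\prod_{i=m}^{m+j-1}(1-2^{i-1})$. So $K$ is saturated if and only if $m$ is odd.

For $(K,W)=(C_2,k)$ there are three orbits on $\XX$, with $X$ isomorphic to $C_3\times C_2$, $C_2$ and $G$. They contribute $2$, $1$ and $0$, respectively. The resulting module of dimension $3$ is $S_{1,k}(G)$ in Bouc's notation. There are three further simple modules, all of dimension $1$. They belong to $(C_6,k)$, $(G,k)$ and $(C_2^3,W)$, where $W$ is the $6$-dimensional simple $k\GL_3(2)$-module.
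\end{example}

\begin{thebibliography}{BST2}
\bibitem[B\"O]{BO} {\sc L.~Barker, \.I.~A.~\"O\u{g}\"ut:} Semisimplicity of some deformations of the subgroup category and the biset category. arXiv:2001.02608.

\bibitem[BD]{BD} {\sc R.~Boltje, S.~Danz:} A ghost algebra of the double Burnside algebra in characteristic zero. J.\ Pure Appl.\ Algebra {\bf 217} (2013), 608--635.

\bibitem[Bc1]{Bc1} {\sc S.~Bouc:} Foncteurs d'ensembles munis d'une double action. J.\ Algebra {\bf 183} (1996), 664--736.

\bibitem[Bc2]{Bc2} {\sc S.~Bouc:} Biset functors for finite groups. Lecture Notes in Mathematics, 1990. Springer-Verlag, Berlin, 2010.

\bibitem[Bc3]{Bc3} {\sc S.~Bouc:} Some simple biset functors. arXiv:2105.07234.

\bibitem[BST1]{BST1} {\sc S.~Bouc, R.~Stancu, J.~Th\'evenaz:} Simple biset functors and double Burnside ring. J.\ Pure Appl.\ Algebra {\bf 217} (2013), 546--566.

\bibitem[BST2]{BST2} {\sc S.~Bouc, R.~Stancu, J.~Th\'evenaz:} Vanishing evaluations of simple functors. J.\ Pure Appl.\ Algebra {\bf 218} (2014), 218--227.

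\bibitem[Bu]{Bu} {\sc K.-U.~Bux:} Orbit spaces of subgroup complexes, Morse theory, and a new proof of a conjecture of Webb. Topology Proc.\ {\bf 24} (1999), 39--51.

\bibitem[D]{D} {\sc A.~Dress:} A characterisation of solvable groups. Math.\ Z.\ {\bf 110} (1969), 213--217.

\bibitem[Ga]{Ga} {\sc W.~Gasch\"utz:} Die Eulersche Funktion endlicher aufl\"osbarer Gruppen. Illinois J.\ Math.\ {\bf 3} (1959), 469--476.

\bibitem[Ha]{Ha} {\sc N.~Harman:} Stability and periodicity in the modular representation theory of symmetric groups. arXiv:1509.06414.

\bibitem[He]{He} {\sc F.~Herzig:} The classification of irreducible admissible mod $p$ representations of a $p$-adic $\GL_n$. Invent.\ Math.\ {\bf 186} (2011), 373--434.

\bibitem[Kn]{Kn} {\sc F.~Knop:} Tensor envelopes of regular categories. Adv.\ Math.\ {\bf 214} (2007), 571--617.

\bibitem[KR]{KR} {\sc R.~Kn\"orr, G.~R.~Robinson:} Some remarks on a conjecture of Alperin. J.\ London Math.\ Soc.\ (2) {\bf 39} (1989), 48--60.

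\bibitem[OS]{OS} {\sc P.~Orlik, L.~Solomon:} Combinatorics and topology of complements of hyperplanes. Invent.\ Math.\ {\bf 56} (1980), 167--189.

\bibitem[Sm]{Sm} {\sc S.~D.~Smith:} Irreducible modules and parabolic subgroups. J.\ Algebra {\bf 75} (1982), 286--289.

\bibitem[W]{W} {\sc P.~Webb:} Two classifications of simple Mackey functors with applications to group cohomology and the decomposition of classifying spaces. J.\ Pure Appl.\ Algebra {\bf 88} (1993), 265--304.

\bibitem[Y]{Y} {\sc T.~Yoshida:} Idempotents of Burnside rings and Dress induction theorem. J.\ Algebra {\bf 80} (1983), 90--105.
\end{thebibliography}
\end{document}
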